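\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Frac}{\mathrm{Frac}}
\def\cO{\mathcal{O}}
\def\ka{\mathfrak{a}}
\def\km{\mathfrak{m}}
\def\kn{\mathfrak{n}}
\def\kp{\mathfrak{p}}
\def\kq{\mathfrak{q}}
\def\whA{\widehat{A}}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\R{\mathbb R}

\begin{document}

\title{On bad points and Stengle's sextic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist proved that every regular local ring of a variety, of dimension at least three and with formally real fraction field, contains an element that is not a sum of squares but becomes one in the completion and in the localizations at all nonmaximal primes. We give a short proof of this theorem, based on one formula modelled on Stengle's sextic. No odd power of the element we construct is a sum of squares. The same formula gives an explicit answer of degree ten to a question of Brumfiel, and a sextic in three variables with a nonreal bad point.
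\end{abstract}
\maketitle

\section*{Introduction}

By Artin's solution of Hilbert's 17th problem \cite{Artin}, a polynomial $f\in\R[x_1,\dots,x_n]$ that is nonnegative on $\R^n$ is a sum of squares of rational functions. One cannot always choose these functions to be regular at a prescribed point of $\C^n$. The points where this fails, that is, where $f$ is not a sum of squares in the corresponding local ring of $\R[x_1,\dots,x_n]$, are called the \textit{bad points} of $f$. They do not exist in two variables. More generally, Scheiderer showed that there is no such phenomenon in two-dimensional regular local rings in which $2$ is invertible \cite[Theorem 4.8]{Schlocal}. The history of the subject is told in the introduction of \cite{Benoist}.

In three variables, the classical bad points are real, and they can be read off from the Taylor expansion of $f$. Scheiderer \cite[Remark 1.4 2]{Schregular} asked whether the first feature is unavoidable, and Brumfiel \cite[p.\,62]{Delzell} asked the same about the second. Benoist showed that neither is. Both answers are contained in his general theorem \cite[Theorem 0.4]{Benoist}, of which we give a new proof.

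\begin{thm}[Theorem \ref{main}]
\label{th1}
Let $(A,\km)$ be the local ring of an affine variety $X$ over a field $k$ at a regular point, closed or not. If $\dim(A)\geq 3$ and $\Frac(A)$ is formally real, then some $f\in\cO(X)$ has the following properties:
\begin{enumerate}[(i)]
\item It is a sum of squares in the completion $\whA$.
\item It is a sum of squares in $A_{\kp}$ for every prime ideal $\kp\neq\km$ of $A$.
\item Neither $f$ nor any of its odd powers is a sum of squares in $A$.
\end{enumerate}
\end{thm}

This is Benoist's statement, except for the higher odd powers in (iii), which come at no extra cost.

The proof in \cite[\S 3]{Benoist} starts from the symbolic square of the ideal of the curve $(t^3,t^4,t^5)$ and builds four successive polynomials. Property (i) is obtained by a ramified change of variables and a computation with power series. Positivity is restored by a compactness argument on a blow-up of $\P^3$. Property (ii) requires Scheiderer's theorems on local rings and a further birational modification. Finally, the example is pulled back along a finite morphism from a smooth compactification of $X$ to projective space.

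We replace these steps with the formula
\begin{equation}
\label{formula0}
f=(ab-c^2)^2+b^3,
\end{equation}
to which $n-3$ squares are added in dimension $n$. Apart from textbook commutative algebra, we use only the theorems of Artin--Lang and of Bertini, which are also needed in \cite{Benoist}.

\vspace{1em}

In affine space, one can write down $a$, $b$ and $c$ by hand.

\begin{thm}[Theorem \ref{cxbad}]
\label{th2}
The sextic $\big(y(1+x^2+y^2)-z^2\big)^2+y^3$ is nonnegative on $\R^3$, and its bad points are $(i,0,0)$ and $(-i,0,0)$.
\end{thm}

Benoist's example of a nonreal bad point has degree ten. By his theorem on quartics \cite[Theorem 0.1]{Benoist}, which we do not revisit, six is the least possible degree in three variables.

\begin{thm}[Theorem \ref{realbad}]
\label{th3}
Set $b:=x^2+y^2+z^2-x^3$. The polynomial $(x^2b-z^2)^2+b^3$ is nonnegative on $\R^3$ and is a sum of squares in $\R[[x,y,z]]$. It has exactly one bad point, the origin.
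\end{thm}

The existence of such a polynomial is \cite[Theorem 0.3]{Benoist}, whose proof does not produce an explicit one.

\vspace{1em}

Let us explain how (\ref{formula0}) works. Suppose that $a$ and $b+a^2$ are sums of squares. Then $f$ is nonnegative: this is clear where $b\geq 0$, and elsewhere one has $(ab-c^2)^2\geq a^2b^2\geq -b^3$. The identity (\ref{identity}) is an algebraic form of this remark, and it gives (ii). Property (i) holds as soon as $b$ is a sum of squares in $\whA$. For (iii), we restrict to the surface $ab=c^2$, on which $f=b^3$. If $b=c=0$ is an integral curve with formally real function field, and if $a$ vanishes at $\km$ but not on the whole curve, a short descent shows that no odd power of $b$ is a sum of squares in the local ring of this surface. These requirements are compatible because the real branches of the curve may lie far away from $\km$, as they do for a cubic with an isolated real point.

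Several ideas are borrowed. The shape of (\ref{formula0}), and the restriction to the zero locus of its first term, come from Stengle's sextic $(y^3+y-z^2)^2+y^3$, no odd power of which is a sum of squares of polynomials \cite{Stengle}. It is the slice $x=0$ of the polynomial of Theorem \ref{th2}; see \cite{BKR,Stubborn} for recent work on such polynomials. From \cite{Benoist} we take the use of a real curve through $\km$ to constrain the summands of a sum of squares, the addition of squares in higher dimension, and the combination of the Artin--Lang and Bertini theorems to join $\km$ to a real point. The last step in the proof of Proposition \ref{sos} is an explicit instance of Scheiderer's theorem on totally positive elements of local rings \cite[Corollary 2.4]{Schlocal}.

\subsection*{Notation}

Rings are commutative. A variety is a separated scheme of finite type over a field. A field is \textit{formally real} if it can be ordered, or equivalently if a sum of squares vanishes in it only when all its terms do. Such a field has characteristic $0$. The residue field of a prime ideal $\kp$ is denoted by $\kappa(\kp)$.

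\section{Generalities on real fields and varieties}
\label{sec1}

We gather here the classical facts that we need. Only the first one is used in the proofs of Theorems \ref{th2} and \ref{th3}.

\begin{lem}
\label{val}
Let $V$ be a discrete valuation ring with valuation $v$ and formally real residue field. Then $v(\sum_i g_i^2)=2\min_i v(g_i)$ for all $g_1,\dots,g_m\in\Frac(V)$. In particular, $\Frac(V)$ is formally real.
\end{lem}

\begin{proof}
We may assume that the $g_i$ are not all zero, and rescale them so that $\min_i v(g_i)=0$. The residue of $\sum_i g_i^2$ is then a sum of squares with a nonzero term, so it is nonzero.
\end{proof}

\begin{thm}[{Artin--Lang, \cite[Theorem 4.1.2]{BCR}}]
\label{AL}
Let $R\subset R'$ be real closed fields. A finitely generated $R$-algebra that has an $R$-morphism to $R'$ also has an $R$-morphism to $R$.
\end{thm}

\begin{thm}[{Bertini, \cite[Th\'eor\`eme 6.3 4)]{Jouanolou}}]
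\label{Bertini}
Let $Y$ be a geometrically irreducible variety over an infinite field $k$, and let $\varphi:Y\to\P^N_k$ be a morphism whose image has dimension $\geq 2$. For a general hyperplane $H\subset\P^N_k$, the variety $\varphi^{-1}(H)$ is geometrically irreducible.
\end{thm}

The reference treats morphisms to affine space. To get the above form, apply it over the standard charts of $\P^N_k$ that meet $\varphi(Y)$, and over their intersection.

\begin{thm}[{Unmixedness, \cite[Theorems 17.6 and 17.8]{Matsumura}}]
\label{unmixed}
In a regular local ring, an ideal of height $m$ generated by $m$ elements has no embedded prime.
\end{thm}

\section{Stengle's formula in a local ring}
\label{sec2}

In this section, $a,b,c,t_1,\dots,t_r$ are elements of a local ring $(A,\km)$, with $r\geq 0$. We set
\begin{equation}
\label{formula}
w:=ab-c^2\qquad\textrm{and}\qquad f:=w^2+b^3+t_1^2+\dots+t_r^2.
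\end{equation}
In \S\ref{parnot}, we give conditions that prevent $f$ from being a sum of squares, and in \S\ref{parsos}, conditions that force it to be one.

\subsection{An obstruction to being a sum of squares}
\label{parnot}

\begin{prop}
\label{notsos}
Assume that $A$ is Noetherian, that $P:=\langle b,c,t_1,\dots,t_r\rangle$ is a prime ideal of height $r+2$ with $\kappa(P)$ formally real, and that $a\in\km\setminus P$. Then no odd power of $f$ is a sum of squares in $A$.
\end{prop}

\begin{proof}
The local ring $V:=A_P/\langle w,t_1,\dots,t_r\rangle$ has residue field $\kappa(P)$, and it has dimension $\geq 1$ by Krull's principal ideal theorem. In $V$, the element $a$ is invertible and $b=c^2/a$, so $c$ generates the maximal ideal. Hence $V$ is a discrete valuation ring, whose valuation $v$ satisfies $v(c)=1$ and $v(b)=2$.

Let $S$ be the image of $A$ in $V$. It is a local domain whose maximal ideal contains $a$, $b$ and $c$, and in which $c^2=ab$ and $f=b^3$. For $g\in S$, we claim that
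\begin{equation}
\label{ideals}
v(g)\geq 1\ \Rightarrow\ g\in bS+cS\qquad\textrm{and}\qquad v(g)\geq 2\ \Rightarrow\ g\in bS.
\end{equation}
The first implication holds because the maximal ideal of $V$ pulls back to $P\subset A$. If $v(g)\geq 2$, write $g=\alpha b+\beta c$ with $\alpha,\beta\in S$. Then $v(\beta)\geq 1$, so that $\beta c\in bcS+c^2S\subset bS$. This proves the second implication.

Suppose that an odd power of $f$ is a sum of squares in $A$. Then $b^m=\sum_i g_i^2$ for some odd $m\geq 1$ and some $g_i\in S$. Choose $m$ minimal. By Lemma \ref{val}, one has $v(g_i)\geq m$ for all $i$. If $m\geq 3$, the $g_i$ lie in $bS$ by (\ref{ideals}), and dividing by $b^2$ contradicts the minimality of $m$. So $m=1$, and (\ref{ideals}) yields
$$b\in (bS+cS)^2=b\,(aS+bS+cS).$$
As $S$ is a domain and $b\neq 0$, we get $1\in aS+bS+cS$, a contradiction.
\end{proof}

\subsection{An identity producing sums of squares}
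\label{parsos}

Since $w+c^2=ab$, one has
\begin{equation}
\label{identity}
(b+2a^2)(w^2+b^3)=(b^2+aw)^2+(b+a^2)w^2+2ab^2c^2.
\end{equation}
Indeed, the right side expands to $(b+2a^2)w^2+b^4+2ab^2(w+c^2)$.

\begin{prop}
\label{sos}
Assume that $2\in A^*$ and that:
\begin{enumerate}[(i)]
\item The element $a$ is a sum of squares.
\item One has $b+a^2=\sum_i s_i^2$, where at least one of the $s_i\in A$ is invertible.
\item At least one of $a,b,c,t_1,\dots,t_r$ is invertible.
\end{enumerate}
Then $f$ is a sum of squares in $A$.
\end{prop}

\begin{proof}
The element $d:=b+2a^2=a^2+\sum_i s_i^2$ is a sum of squares. By (\ref{identity}) and (i), so is
\begin{equation}
\label{df}
df=(b^2+aw)^2+\sum_i(s_iw)^2+2a(bc)^2+\sum_j(at_j)^2+\sum_{i,j}(s_it_j)^2.
\end{equation}
If $d$ is invertible, then $f=d\cdot df/d^2$ is a sum of squares.

Assume now that $d\in\km$. If $w$, $b^2+aw$ and all the $t_j$ were in $\km$, then $\km$ would contain $b$, hence also $c^2=ab-w$ and $2a^2=d-b$, contrary to (iii). It thus follows from (ii) and (\ref{df}) that $df=e^2+\sigma$, where $e\in A^*$ and $\sigma$ is a sum of squares. Then $d':=4e^2+d(1-f)^2$ is an invertible sum of squares, and
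$$d'f=4e^2f+(e^2+\sigma)(1-f)^2=e^2(1+f)^2+\sigma(1-f)^2$$
is a sum of squares. We conclude as before, with $d'$ in place of $d$.
\end{proof}

\section{Construction of bad points}
\label{sec3}

It remains to choose $a$, $b$, $c$ and the $t_j$. We do so explicitly in \S\ref{parcx} and \S\ref{parreal}. The general case, treated in \S\ref{parcurve} and \S\ref{pargeneral}, imitates the second example but does not depend on it.

\subsection{A sextic with nonreal bad points}
\label{parcx}

\begin{thm}
\label{cxbad}
Let $f:=\big(y(1+x^2+y^2)-z^2\big)^2+y^3$ and $\km:=\langle 1+x^2,y,z\rangle$. Then $f$ is a sum of squares in $\R[x,y,z]_{\kp}$ for every prime ideal $\kp\neq\km$, and in particular is nonnegative. No odd power of $f$ is a sum of squares in $\R[x,y,z]_{\km}$.
\end{thm}

\begin{proof}
This is (\ref{formula}) with $r=0$, $a=1+x^2+y^2$, $b=y$ and $c=z$. As $\langle a,b,c\rangle=\km$ and
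$$b+a^2=3(1/2)^2+(y+1/2)^2+2x^2+y^2+(x^2+y^2)^2,$$
Proposition \ref{sos} applies at every $\kp\neq\km$. The ideal $\langle b,c\rangle$ is prime of height $2$, has residue field $\R(x)$ and does not contain $a$, so Proposition \ref{notsos} applies at $\km$.
\end{proof}

\subsection{A bad point that power series do not see}
\label{parreal}

\begin{thm}
\label{realbad}
Let $b:=x^2+y^2+z^2-x^3$, $f:=(x^2b-z^2)^2+b^3$ and $\km:=\langle x,y,z\rangle$. Then $f$ is a sum of squares in $\R[[x,y,z]]$, and in $\R[x,y,z]_{\kp}$ for every prime ideal $\kp\neq\km$. In particular, it is nonnegative. No odd power of $f$ is a sum of squares in $\R[x,y,z]_{\km}$.
\end{thm}

\begin{proof}
As $1-x$ is a square in $\R[[x,y,z]]$, both $b=x^2(1-x)+y^2+z^2$ and $f$ are sums of squares in this ring.

The polynomial $f$ is (\ref{formula}) with $r=0$, $a=x^2$ and $c=z$. As $\langle a,b,c\rangle=\langle x^2,y^2,z\rangle$ and
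$$b+a^2=(x-x^2/2)^2+3(x^2/2)^2+y^2+z^2,$$
Proposition \ref{sos} applies at every $\kp\neq\km$. The ideal $\langle b,c\rangle=\langle y^2-x^2(x-1),z\rangle$ is prime of height $2$ and does not contain $a$. Its residue field is the rational function field $\R(y/x)$. So Proposition \ref{notsos} applies at $\km$.
\end{proof}

\subsection{Real curves through a point}
\label{parcurve}

On an arbitrary variety, we need a substitute for the cubic $y^2=x^2(x-1)$. We obtain it from Bertini's theorem, in the following form.

\begin{lem}
\label{move}
Let $Y$ be a geometrically irreducible affine variety of dimension $\geq 2$ over an infinite field $k$. Let $\ka\subset\cO(Y)$ be an ideal whose zero locus $F$ is finite. For every $g\in\cO(Y)$, there exists $g'\in g+\ka$ such that $\{g'=0\}$ is geometrically irreducible.
\end{lem}

\begin{proof}
Let $x_1,\dots,x_m$ generate the $k$-algebra $\cO(Y)$, and pick $h\in\ka$ that is not nilpotent. Complete $h,hx_1,\dots,hx_m$ to a list $h_1,\dots,h_N$ of generators of $\ka$. The morphism $[g:h_1:\dots:h_N]:Y\setminus F\to\P^N_k$ is injective on the geometric points of $\{h\neq 0\}$, so its image has dimension $\geq 2$. By Theorem \ref{Bertini}, there are $\lambda_i\in k$ such that, setting $g':=g+\sum_i\lambda_ih_i$, the variety $\{g'=0\}\setminus F$ is geometrically irreducible. Over an algebraic closure of $k$, all irreducible components of $\{g'=0\}$ have dimension $\geq\dim(Y)-1\geq 1$, so none is contained in $F$. The lemma follows.
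\end{proof}

\begin{prop}
\label{curve}
Let $(A,\km)$ be a regular local ring of a variety over a field $k$. Assume that $n:=\dim(A)\geq 2$ and that $K:=\Frac(A)$ is formally real. Then there exist generators $u_1,\dots,u_n$ of $\km$ and elements $g_1,\dots,g_{n-1}\in\km$ such that:
\begin{enumerate}[(i)]
\item One has $g_1\equiv u_1^2+\dots+u_n^2\pmod{\km^4}$.
\item The ideal $P:=\langle g_1,\dots,g_{n-1}\rangle\subset A$ is prime of height $n-1$, and $\kappa(P)$ is formally real.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $k$ with a maximal subfield of $A$ containing it. Then $A/\km$ is algebraic over $k$, since a lift of a transcendental element would generate a larger subfield of $A$. Also, $k$ is algebraically closed in $K$, since $A$ is normal. Write $A=B_{\kn}$, where $B\subset A$ is a finitely generated $k$-algebra and $\kn=\km\cap B$. By the above, $\kn$ is maximal, and $\Spec(B)$ is geometrically irreducible of dimension $n$. Choose $u_1,\dots,u_n\in\kn$ generating $\km$.

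Let $e\in\kn$ be a nonzero element such that $B[1/e]$ is regular. Let $R'$ be the real closure of $K$ for some ordering, and let $R$ be the algebraic closure of $k$ in $R'$, which is real closed. Theorem \ref{AL}, applied to $B[1/e]\otimes_kR$, gives a $k$-morphism $B[1/e]\to R$. Its kernel intersects $B$ in a maximal ideal $\kq\neq\kn$ such that $B_{\kq}$ is regular and $\kappa(\kq)\subset R$ is formally real.

By the Chinese remainder theorem, there are $g_1,\dots,g_{n-1}\in\kn$ that are part of a regular system of parameters of $B_{\kq}$, with $g_1\equiv\sum_iu_i^2\pmod{\kn^4}$. These conditions only involve the classes of the $g_i$ modulo $\ka:=\kn^4\kq^2$. They imply (i). They also imply that the subscheme $Y_i:=\{g_1=\dots=g_i=0\}$ of $Y_0:=\Spec(B)$ is regular of dimension $n-i$ at $\kq$. Applying Lemma \ref{move} on $Y_0,\dots,Y_{n-2}$ in turn, we may therefore modify the $g_i$ modulo $\ka$ so that all the $Y_i$ are geometrically irreducible.

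Now $C:=Y_{n-1}$ is an irreducible curve through $\kn$ and $\kq$. Its local ring at $\kq$ is a discrete valuation ring with residue field $\kappa(\kq)$. Hence $C$ is generically reduced, and its function field is formally real by Lemma \ref{val}. Its local ring at $\kn$ is $A/P$. So $P$ has height $n-1$, and it has no embedded prime by Theorem \ref{unmixed}. As $C$ is irreducible and generically reduced, $P$ is prime. Since $\kappa(P)$ is the function field of $C$, assertion (ii) is proved.
\end{proof}

\subsection{The general case}
\label{pargeneral}

We can now prove Theorem \ref{th1}.

\begin{thm}
\label{main}
Let $(A,\km)$ be the local ring of an affine variety $X$ over a field $k$ at a regular point. If $n:=\dim(A)\geq 3$ and $\Frac(A)$ is formally real, then some $f\in\cO(X)$ has the following properties:
\begin{enumerate}[(i)]
\item It is a sum of squares in the completion $\whA$.
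\item It is a sum of squares in $A_{\kp}$ for every prime ideal $\kp\neq\km$ of $A$.
\item Neither $f$ nor any of its odd powers is a sum of squares in $A$.
\end{enumerate}
\end{thm}

\begin{proof}
The three properties are preserved when $f$ is multiplied by the square of a unit of $A$. As this allows us to clear denominators, it is enough to find $f$ in $A$. Note that $\Q\subset A$.

Let the $u_i$, the $g_i$ and $P$ be as in Proposition \ref{curve}. Set $r:=n-3$ and $(b,c,t_1,\dots,t_r):=(g_1,\dots,g_{n-1})$. Then $b=\sum_iu_i^2+h$ with $h\in\km^4$. Write $h=4\sum_l\alpha_l\beta_l\gamma_l\delta_l$ with $\alpha_l,\beta_l,\gamma_l,\delta_l\in\km$, and set
$$a:=\sum_l(\alpha_l^2+\beta_l^2+\gamma_l^2+\delta_l^2)\in\km.$$
Expanding $a^2$ gives a sum of squares that contains $2(\alpha_l\beta_l)^2+2(\gamma_l\delta_l)^2$ for each $l$. Adding $h$ turns these terms into $2(\alpha_l\beta_l+\gamma_l\delta_l)^2$. Consequently,
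\begin{equation}
\label{ba}
b+a^2=u_1^2+\dots+u_n^2+\sigma,
\end{equation}
where $\sigma$ is a sum of squares in $A$. It follows that $a\notin P$. Otherwise, the right side of (\ref{ba}) would vanish in the formally real field $\kappa(P)$, so that $P$ would contain the $u_i$ and be equal to $\km$.

Define $f$ by (\ref{formula}). Assertion (iii) is then Proposition \ref{notsos}.

Let $\kp\neq\km$ be a prime ideal of $A$. One of the $u_i$ is invertible in $A_{\kp}$. So is one of $a,b,c,t_1,\dots,t_r$, because the only prime ideals containing $P$ are $P$ and $\km$, and $a\notin P$. In view of (\ref{ba}), Proposition \ref{sos} applies in $A_{\kp}$ and proves (ii).

Finally, since $h\in\km^3$, one has $b=u^{T}(1+M)u$, where $u$ is the column vector of the $u_i$ and $M$ is a symmetric matrix with entries in $\km$. The binomial series $N:=\sum_{j\geq 0}\binom{1/2}{j}M^j$ converges to a symmetric matrix over $\whA$ with $N^2=1+M$. Thus $b=(Nu)^{T}(Nu)$ is a sum of squares in $\whA$, and so is $f=w^2+b^3+\sum_jt_j^2$. This proves (i).
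\end{proof}

\begin{rem}
The hypothesis that $A$ comes from a variety is only used to construct the curve of Proposition \ref{curve}. Some such hypothesis is necessary: by \cite[Theorem 0.6]{Benoist}, Theorem \ref{main} does not extend to all regular local $\R$-algebras.
\end{rem}

\end{document}
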